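\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\BDD}{\mathrm{BD}_{\mathrm{dev}}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of rigidity in $\BDD$, with a correction in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

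\begin{document}

\begin{abstract}
Caroccia and Van Goethem computed an annihilator of the deviatoric symmetric
gradient and described the maps whose deviatoric strain has a constant polar
vector in its wave cone. We give a short, elementary proof of their theorem for
$n\ge4$. We determine the isotropic part of the strain, remove it with an explicit
field, and integrate what is left, without any approximation argument. For $n=3$
we show that their description is false as stated, because it omits solutions
generated by holomorphic functions. The same proof gives the complete
classification in that dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Relaxation and homogenization of energies with linear growth depend on knowing the
blow-ups of a map at points where its strain concentrates. These blow-ups solve an
overdetermined linear system, and a rigidity theorem lists its solutions. For maps
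of bounded deformation this was done by Rindler \cite{R11} and by De Philippis and
Rindler \cite{DPR20}; see \cite{CFVG} for an application to integral
representation. When only the shear part of the strain is controlled, the
corresponding statement is the main result of Caroccia and Van Goethem
\cite[Theorem 1.2]{CVG}, which is the subject of this note.

\subsection{Deviatoric deformations with constant polar vector}
Write $a\odot b=\frac12(a\otimes b+b\otimes a)$ and
\[
\E u=\frac{Du+Du^t}{2},\qquad \E_du=\E u-\frac{\dive u}{n}\Id .
\]
The space $\BDD(K)$ consists of the maps $u\in L^1(K;\R^n)$ for which $\E_du$ is a
finite measure. An \emph{annihilator} of $\E_d$ is a homogeneous constant
coefficient operator $\mathcal A$ with $\mathcal A\E_d=0$. If $\mathbb A[\xi]$ is
its symbol, its \emph{wave cone} is
$\Lambda_{\mathcal A}=\bigcup_{|\xi|=1}\Ker\mathbb A[\xi]$. By \cite{DPR16}, the
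polar vector of the singular part of $\E_du$ lies in $\Lambda_{\mathcal A}$.
Blowing up therefore leads to the equation $\E_du=M\mu$, with a constant matrix
$M\in\Lambda_{\mathcal A}$ and a scalar measure $\mu$.

\subsection{Rigidity result}
Throughout, $K\subset\R^n$ is open and convex, possibly unbounded, and
$I_a=\{a\cdot x: x\in K\}$. One family of fields is needed only for $n=3$. Given a
unit vector $w_3$ and a non-zero $m\perp w_3$, put
$\zeta_m(x)=m\cdot x+i\,w_3\cdot x$ and, for $\varphi$ holomorphic on $\zeta_m(K)$,
\[
H_{m,\varphi}=\re\varphi(\zeta_m)\,m+\im\varphi(\zeta_m)\,w_3 .
\]

\begin{theorem}\label{thm:main}
Let $n\ge3$. The operator $\E_d$ has an annihilator $\mathcal A$ of order $4$ with
\begin{equation}\label{eq:cone}
\Lambda_{\mathcal A}=\Big\{a\odot b-\frac{a\cdot b}{n}\Id\ :\ a,b\in\R^n\Big\}.
\end{equation}
Moreover, let $a,b\ne0$, let $\mu$ be a real Radon measure on $K$, and let
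$u\in L^1_{\loc}(K;\R^n)$ solve
\begin{equation}\label{eq:main}
\E_du=M\mu,\qquad M=a\odot b-\frac{a\cdot b}{n}\Id .
\end{equation}
\begin{itemize}
\item[1)] Suppose that $a,b$ are not parallel, and let $w_3,\dots,w_n$ be an
orthonormal basis of $\langle a,b\rangle^\perp$. Then
\begin{equation}\label{eq:form1}
u=\psi_1(a\cdot x)\,b+\psi_2(b\cdot x)\,a+Q+L+H,
\end{equation}
where $\psi_1\in\BV_{\loc}(I_a)$, $\psi_2\in\BV_{\loc}(I_b)$, $L\in\Ker\E_d$, and
$Q$ is a polynomial of degree at most $3$ such that, for some
$v\in\langle a,b\rangle^\perp$ and $\eta,\vartheta\in\R$,
\begin{equation}\label{eq:Q}
\E_dQ=M\Big(v\cdot x+\eta\,(a\cdot x)(b\cdot x)
-\vartheta\sum_{j=3}^n(w_j\cdot x)^2\Big).
\end{equation}
\item[2)] Suppose that $b=\lambda a$, and let $w_2,\dots,w_n$ be an orthonormal
basis of $a^\perp$. Then
\begin{equation}\label{eq:form2}
\begin{split}
u={}&F(a\cdot x)\,a+\sum_{j=2}^n\Big(P_j'(a\cdot x)(w_j\cdot x)
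+\frac{(w_j\cdot x)^2}{2}G'(a\cdot x)\Big)a\\
&-\sum_{j=2}^n\big((w_j\cdot x)G(a\cdot x)+P_j(a\cdot x)\big)w_j+L+H,
\end{split}
\end{equation}
where $P_j,G\in W^{1,\infty}_{\loc}(I_a)$, $F,P_j',G'\in\BV_{\loc}(I_a)$ and
$L\in\Ker\E_d$.
\end{itemize}
If $n\ge4$, then $H=0$. If $n=3$, then, for suitable holomorphic functions,
$H=H_{w_2,\varphi}$ in case 2), while in case 1)
\[
H=H_{m_+,\varphi_+}+H_{m_-,\varphi_-},\qquad
m_\pm=\frac1\sigma\Big(\frac a{|a|}\pm\frac b{|b|}\Big),
\]
where $\sigma>0$ is the sine of the angle between $a$ and $b$.
\end{theorem}

If $a=0$ or $b=0$, then $u\in\Ker\E_d$ and there is nothing to prove.

For $n\ge4$ this is \cite[Theorem 1.2]{CVG}, without the assumptions that $\mu$ is
finite and non-negative. For $n=3$ it is asserted there that one can take $H=0$ in
case 1), and $H$ a cubic polynomial in case 2). \emph{Both assertions are false},
even for smooth $u$ and $\mu\ge0$ (Proposition \ref{prop:counter}), so in that
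dimension we prove a corrected statement. The original assertions do hold under an
additional condition, which the argument in \cite{CVG} uses
(Proposition \ref{prop:recover}).

\begin{remark}
Three details in the wording of \cite[Theorem 1.2]{CVG} have to be read as above in
every dimension.
\begin{itemize}
\item[(i)] The $\psi_i$ are called smooth there, but $\BV_{\loc}$ in
\cite[Theorem 5.3]{CVG}. The latter is correct, since $\psi(a\cdot x)b$ solves
\eqref{eq:main} for every non-decreasing $\psi$.
\item[(ii)] The polynomial $Q$ is called homogeneous there, but \eqref{eq:Q} forces
a quadratic part if $v\neq0$. Our $Q$ is a homogeneous cubic plus the quadratic
field $R_v$ of \eqref{eq:R}.
\item[(iii)] The profiles are defined on $I_a$ and $I_b$, and need not extend to
$\R$: consider $(1-x_1)^{-1/2}b$, which is in $\BDD$ of the unit ball. They can be
taken on all of $\R$ if $K=\R^n$, or after restricting $u$ to any $K'\Subset K$.
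\end{itemize}
\end{remark}

Arroyo-Rabasa \cite[Lemma 3.7]{AR} has recently stated a decomposition into plane
waves with polynomial coefficients for every first order $\mathbb C$-elliptic
operator. That statement does not specify the polynomials, and we do not use it. It
also needs an additional term for $\E_d$ in $\R^3$; see Remark \ref{rmk:waves}.

\subsection{Strategy of the proof}
As in \cite{CVG}, we write \eqref{eq:main} as $\E u=f\,\Id+(a\odot b)\mu$. The proof
given there mollifies $u$, derives nine families of equations for $f$ and $\mu$,
and solves them for $\mu$. It then computes coefficients of the polynomial
remainder and establishes the bounds needed to pass to the limit.

We solve for $f$ instead. The form $a\odot b$ vanishes on $a^\perp$ and on
$b^\perp$, so along these hyperplanes $u$ satisfies the conformal Killing equation,
in which $\mu$ does not appear. For $n\ge4$ the infinitesimal Liouville theorem
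makes $f$ affine along them. If $a,b$ are not parallel, $f$ is then a quadratic
polynomial, and subtracting one explicit cubic field leaves the $\BD$ equation
$\E U=(a\odot b)\nu$. If they are parallel, the component $u\cdot a$ can be
integrated directly, and it determines the others. For $n=3$ the hyperplanes are
planes, and conformal Killing fields of the plane are holomorphic functions. This
is the origin of $H$. Every step is valid for distributions, so no limit has to be
taken.

Lemma \ref{lem:liouville} below is the classical proof of the infinitesimal
Liouville theorem, applied on a subspace. Lemma \ref{lem:BD} is
\cite[Theorem 2.10(i)]{DPR20}, which we reprove on convex sets. The field $R_v$ and
the use of product test functions to obtain $\BV$ regularity also come from
\cite{DPR20}.

\subsection{Organization of the paper}
Section \ref{sec:prel} collects elementary identities. Section \ref{sec:ann} treats
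the kernel and the annihilator, and Section \ref{sec:proof} completes the proof of
Theorem \ref{thm:main}. Section \ref{sec:three}, which is not needed for that
proof, compares the two statements in dimension three.

\section{Preliminaries}\label{sec:prel}

\subsection{General notations}
All derivatives are distributional, and measures are real and locally finite. We
set $\partial_p=p\cdot\nabla$ and $S(p,q)=p\cdot Sq$. A \emph{rigid motion} is an
affine map with skew-symmetric gradient. Besides Weyl's lemma, we use two standard
facts.
\begin{itemize}
\item[(D1)] Let $\pi:\R^n\to\R^k$ be linear and onto. If $T\in\mathcal D'(K)$ and
$\partial_pT=0$ for all $p\in\Ker\pi$, then $T=T_0\circ\pi$ for a unique
$T_0\in\mathcal D'(\pi(K))$. On boxes this is \cite[Theorem 3.1.4$'$]{Ho}, and the
local representations agree because the fibres of $\pi$ in $K$ are connected.
\item[(D2)] Let $\nu$ be a measure on a box $J\times B\subset\R\times\R^{n-1}$ and
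let $\chi\in C_c^\infty(B)$. Then the \emph{$\chi$-average}
$\phi\mapsto\langle\nu,\phi\otimes\chi\rangle$ is a measure on $J$. A distribution
on an interval whose derivative is a measure near each point belongs to
$\BV_{\loc}$.
\end{itemize}

\subsection{Identities for the symmetric gradient}
Let $S=\E u$, so that $2S(p,q)=\partial_p(u\cdot q)+\partial_q(u\cdot p)$.
Substitution gives the classical compatibility identities
\begin{align}
\partial_q\partial_r(u\cdot p)
&=\partial_qS(p,r)+\partial_rS(p,q)-\partial_pS(q,r),\label{eq:second}\\
2\,\partial_p\partial_qS(p,q)&=\partial_p^2S(q,q)+\partial_q^2S(p,p).\label{eq:SV}
\end{align}
By \eqref{eq:second}, a solution of $\E u=0$ on $K$ is a rigid motion.

For a smooth scalar function $g$, the product rule shows that
\begin{equation}\label{eq:V}
V[g]:=g\,x-\frac{|x|^2}{2}\nabla g\qquad\text{satisfies}\qquad
\E V[g]=g\,\Id-\frac{|x|^2}{2}\nabla^2g ,
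\end{equation}
since the two terms $x\odot\nabla g$ cancel. Finally, for $n=3$, the gradients of
$\re\varphi(\zeta_m)$ and $\im\varphi(\zeta_m)$ are
$(\re\varphi')m-(\im\varphi')w_3$ and $(\im\varphi')m+(\re\varphi')w_3$. Hence
\begin{equation}\label{eq:EH}
\E H_{m,\varphi}=\re\varphi'(\zeta_m)\,(m\otimes m+w_3\otimes w_3).
\end{equation}

\section{Kernel and annihilator}\label{sec:ann}

\subsection{Kernel}
\begin{lemma}\label{lem:liouville}
Let $Y\subset\R^n$ be a subspace and $f\in\mathcal D'(K)$. Suppose that
$\E u(p,q)=(p\cdot q)f$ for all $p,q\in Y$. Then
\begin{equation}\label{eq:harm}
\partial_p^2f+\partial_q^2f=0\qquad\text{for all orthonormal }p,q\in Y.
\end{equation}
If $\dim Y\ge3$, then $\partial_p\partial_qf=0$ for all $p,q\in Y$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:harm} is \eqref{eq:SV}. If $\dim Y\ge3$, complete a unit vector
$p\in Y$ to an orthonormal triple $p,q,r\in Y$. Then
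$\partial_p^2f=-\partial_q^2f=\partial_r^2f=-\partial_p^2f$, so $\partial_p^2f=0$.
Polarization gives the claim.
\end{proof}

By \eqref{eq:V}, $\E V[\ell]=\ell\,\Id$ for affine $\ell$, so
$V[\ell]\in\Ker\E_d$. Conversely, if $\E L=f\,\Id$, the lemma with $Y=\R^n$ shows
that $f$ is affine, and then $L-V[f]$ is a rigid motion. In particular $\Ker\E_d$
consists of polynomials.

\subsection{Annihilator}
Let $\Pi=|\xi|^2\Id-\xi\otimes\xi$. On trace-free symmetric matrices $N$ define
\[
\mathbb A[\xi]N=\Pi N\Pi-\frac{\tr(\Pi N)}{n-1}\,\Pi .
\]
This is a homogeneous polynomial of degree $4$ in $\xi$, so it is the symbol of an
operator $\mathcal A$ of order $4$. Up to sign, it is a factored form of the symbol
found in \cite[Section 3.2]{CVG}.

\begin{proposition}
We have $\mathcal A\E_d=0$, and \eqref{eq:cone} holds.
\end{proposition}

\begin{proof}
Let $|\xi|=1$. Then $\Pi$ is the orthogonal projection onto $\xi^\perp$, and
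$\mathbb A[\xi]N$ is the trace-free part of the restriction of the form $N$ to
$\xi^\perp$. It vanishes if and only if $N-\gamma\,\Id$ vanishes on
$\xi^\perp\times\xi^\perp$ for some $\gamma\in\R$. This means that
$N-\gamma\,\Id=a\odot\xi$ for some $a\in\R^n$, and $\tr N=0$ forces
$\gamma=-(a\cdot\xi)/n$. Thus $\Ker\mathbb A[\xi]$ is exactly the image of the
symbol $a\mapsto a\odot\xi-\frac{a\cdot\xi}{n}\Id$ of $\E_d$. Both claims follow.
\end{proof}

\section{Proof of Rigidity Theorem \ref{thm:main}}\label{sec:proof}

Rescaling $\mu$, the profiles and the constants, we may assume that $|a|=|b|=1$,
and that $b=a$ in case 2). With the distribution
$f=\frac1n(\dive u-(a\cdot b)\mu)$, equation \eqref{eq:main} reads
\begin{equation}\label{eq:f}
\E u=f\,\Id+(a\odot b)\mu .
\end{equation}
Hence Lemma \ref{lem:liouville} applies both with $Y=a^\perp$ and with $Y=b^\perp$.

\subsection{Rigidity for non-parallel vectors}\label{sec:nonpar}
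Let $c=a\cdot b$, so that $\sigma^2=1-c^2$. We use the linear coordinates
\begin{equation}\label{eq:y}
y_1=\frac{a\cdot x}{\sigma},\quad y_2=\frac{b\cdot x}{\sigma},\quad
y_j=w_j\cdot x\ \ (j\ge3),\qquad\text{in which}\quad |x|^2=|y|^2-2c\,y_1y_2 .
\end{equation}
In this subsection $\partial_i=\partial/\partial y_i$, while $\nabla$ and $\E$ still
refer to $x$. The coordinate directions other than the first form an orthonormal
basis of $a^\perp$. Those other than the second form an orthonormal basis of
$b^\perp$.

\begin{lemma}\label{lem:quad}
Let $T\in\mathcal D'(K)$ satisfy $\partial_p\partial_qT=0$ whenever
$p,q\in a^\perp$ or $p,q\in b^\perp$. Then
$T=\ell+\vartheta(a\cdot x)(b\cdot x)$ with $\ell$ affine and $\vartheta\in\R$.
\end{lemma}

\begin{proof}
We have $\partial_i\partial_jT=0$ unless $\{i,j\}=\{1,2\}$. Any three indices
contain a pair other than $\{1,2\}$, so all third derivatives of $T$ vanish. Thus
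$T$ is a polynomial whose only non-affine term is a multiple of $y_1y_2$.
\end{proof}

For $v\in Z:=\langle a,b\rangle^\perp$, the field
\begin{equation}\label{eq:R}
R_v=\tfrac12(v\cdot x)\big((b\cdot x)a+(a\cdot x)b\big)
-\tfrac12(a\cdot x)(b\cdot x)v
\qquad\text{satisfies}\qquad \E R_v=(v\cdot x)\,a\odot b .
\end{equation}

\begin{lemma}\label{lem:BD}
If $\E U=(a\odot b)\nu$ on $K$ for a measure $\nu$, then, up to a rigid motion,
\[
U=\psi_1(a\cdot x)b+\psi_2(b\cdot x)a+R_v
\]
with $\psi_1\in\BV_{\loc}(I_a)$, $\psi_2\in\BV_{\loc}(I_b)$ and $v\in Z$.
\end{lemma}

\begin{proof}
For $p\in Z$, \eqref{eq:second} gives
$\nabla^2(U\cdot p)=-(a\odot b)\,\partial_p\nu$. By Lemma \ref{lem:quad} this
Hessian is constant, so there is $v\in Z$ with $\partial_p\nu=v\cdot p$ for all
$p\in Z$. After subtracting $R_v$, we may assume that $U\cdot p$ is affine for all
$p\in Z$. In an orthonormal basis ending with $w_3,\dots,w_n$, the last $n-2$ rows
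of $DU$ are then constant. They are the last rows of a skew-symmetric matrix,
because $\E U$ vanishes on $Z\times Z$. After subtracting a rigid motion, we
therefore have $U=\alpha\,b+\beta\,a$ with scalar $\alpha,\beta$.

For $p\in a^\perp$ we get $0=\E U(p,p)=(b\cdot p)\,\partial_p\alpha$. The vectors
$p\in a^\perp$ with $b\cdot p\neq0$ span $a^\perp$, so $\alpha=\psi_1(a\cdot x)$ by
(D1). Likewise $\beta=\psi_2(b\cdot x)$. Hence
$\nu=\psi_1'(\sigma y_1)+\psi_2'(\sigma y_2)$. On any coordinate box in $K$, a
$\chi$-average of $\nu$ with $\int\chi=1$ equals $\psi_1'(\sigma y_1)$ plus a
constant. So $\psi_1\in\BV_{\loc}(I_a)$ by (D2), and symmetrically for $\psi_2$.
\end{proof}

\begin{proof}[Proof of case 1)]
It remains to remove $f$ from \eqref{eq:f}.

\smallskip
\textbf{Step one:} \textit{the case $n\ge4$.} Lemmas \ref{lem:liouville} and
\ref{lem:quad} give $f=\ell+\vartheta(a\cdot x)(b\cdot x)$. By \eqref{eq:V} and
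\eqref{eq:y}, the homogeneous cubic field
\[
C=V[(a\cdot x)(b\cdot x)]+\frac{(a\cdot x)^3\,b+(b\cdot x)^3\,a}{3\sigma^2}
\]
satisfies
\[
\E C-(a\cdot x)(b\cdot x)\Id=(y_1^2+y_2^2-|x|^2)\,a\odot b
=\Big(2c\,y_1y_2-\sum_{j=3}^ny_j^2\Big)a\odot b .
\]
So Lemma \ref{lem:BD} applies to $U=u-V[\ell]-\vartheta C$. This gives
\eqref{eq:form1} and \eqref{eq:Q} with $H=0$, $Q=R_v+\vartheta C$ and
$\eta=2c\vartheta/\sigma^2$.

\smallskip
\textbf{Step two:} \textit{the case $n=3$.} Now \eqref{eq:harm} says that
$\partial_1^2f=\partial_2^2f=-\partial_3^2f$. Put
\[
\zeta_\pm=\zeta_{m_\pm}=y_1\pm y_2+iy_3,\qquad
g_\pm=\tfrac12(\partial_1\pm\partial_2)f .
\]
Then $(\partial_1\mp\partial_2)g_\pm=0$ and $(\partial_1^2+\partial_3^2)g_\pm=0$. By
(D1) and Weyl's lemma, $g_\pm$ is a harmonic function of $\zeta_\pm$. As
$\zeta_\pm(K)$ is convex, $g_\pm=\re\varphi_\pm''(\zeta_\pm)$ for some holomorphic
$\varphi_\pm$. The distribution
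\[
\ell=f-\re\varphi_+'(\zeta_+)-\re\varphi_-'(\zeta_-)
\]
satisfies $\partial_1\ell=\partial_2\ell=0$ and
$\partial_3^2\ell=-\partial_1^2\ell=0$, so it is affine. By \eqref{eq:y},
$|\zeta_\pm|^2=|x|^2+2(c\pm1)y_1y_2$, that is,
\begin{equation}\label{eq:m}
m_\pm\otimes m_\pm+w_3\otimes w_3=\Id+\frac{2(c\pm1)}{\sigma^2}\,a\odot b .
\end{equation}
Let $H=H_{m_+,\varphi_+}+H_{m_-,\varphi_-}$. By \eqref{eq:EH} and \eqref{eq:m},
$\E H-(f-\ell)\Id$ is a smooth multiple of $a\odot b$. So Lemma \ref{lem:BD} applies
to $U=u-V[\ell]-H$. This gives \eqref{eq:form1} and \eqref{eq:Q} with $Q=R_v$ and
$\eta=\vartheta=0$.
\end{proof}

\subsection{Rigidity for parallel vectors}\label{sec:par}
\begin{proof}[Proof of case 2)]
Choose orthonormal coordinates $x=(x_1,z)$ in which $a=b=e_1$ and $w_j=e_j$. The
indices $j,k$ run from $2$ to $n$.

\smallskip
\textbf{Step one:} \textit{reduction to $f=-G(x_1)$.} By \eqref{eq:second} and
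\eqref{eq:f},
\begin{equation}\label{eq:u1}
\partial_j\partial_ku_1=-\delta_{jk}\,\partial_1f .
\end{equation}
Given $j$, pick $k\ne j$. Then
$\partial_j\partial_1f=-\partial_k(\partial_j\partial_ku_1)=0$. Applying (D1) twice,
we get first $\partial_1f=-G'(x_1)$ for some $G\in\mathcal D'(I_a)$, and then
$f=-G(x_1)+h(z)$.

If $n\ge4$, $h$ is affine by Lemma \ref{lem:liouville}, and we subtract
$V[h]\in\Ker\E_d$ from $u$. If $n=3$, $h$ is harmonic on a convex set by the same
lemma, so $h=\re\varphi'(x_2+ix_3)$ with $\varphi$ holomorphic. We then subtract
$H=H_{e_2,\varphi}$, for which $\E H=h\,(\Id-e_1\otimes e_1)$ by \eqref{eq:EH}. In
both cases \eqref{eq:f}, and hence \eqref{eq:u1}, now holds with $f=-G(x_1)$ and
some measure $\mu$.

\smallskip
\textbf{Step two:} \textit{integration.} By \eqref{eq:u1}, all second derivatives in
$z$ of $u_1-\frac12|z|^2G'(x_1)$ vanish. By (D1) there are
$F,P_j\in\mathcal D'(I_a)$ with
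\[
u_1=F(x_1)+\sum_jP_j'(x_1)x_j+\tfrac12|z|^2G'(x_1).
\]
The field $\bar u=u_1e_1-\sum_j\big(x_jG(x_1)+P_j(x_1)\big)e_j$ satisfies
\[
(\E\bar u)_{11}=\partial_1u_1,\qquad(\E\bar u)_{1j}=0,\qquad
(\E\bar u)_{jk}=-\delta_{jk}G .
\]
Thus $\E\bar u=\E u$, and $u-\bar u$ is a rigid motion. This is \eqref{eq:form2}.

\smallskip
\textbf{Step three:} \textit{regularity.} The $(1,1)$ entry of \eqref{eq:f} gives
\[
\mu=(F'+G)(x_1)+\sum_jP_j''(x_1)x_j+\tfrac12|z|^2G''(x_1).
\]
The functions $1,x_2,\dots,x_n,|z|^2$ are linearly independent on every open box
$B\subset\R^{n-1}$, so their integrals against $\chi\in C_c^\infty(B)$ can be
prescribed freely. By (D2), each of $F'+G$, $P_j''$ and $G''$ is a measure on $I_a$.
Hence $P_j',G'\in\BV_{\loc}$, so $P_j,G\in W^{1,\infty}_{\loc}$, and finally
$F\in\BV_{\loc}$. The proof of Theorem \ref{thm:main} is complete.
\end{proof}

\section{The holomorphic term in dimension three}\label{sec:three}

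By \eqref{eq:EH} and \eqref{eq:m}, every field $H$ allowed in Theorem \ref{thm:main}
solves \eqref{eq:main} with a smooth signed $\mu$. Requiring $\mu\ge0$ does not
remove these fields.

\begin{proposition}\label{prop:counter}
Let $K\subset\R^3$ be non-empty, open, bounded and convex. In each of the cases 1)
and 2) there are $a,b$ and a solution $u\in C^\infty(\overline K;\R^3)$ of
\eqref{eq:main} with $\mu\geq 0$ that cannot be written as \eqref{eq:form1},
respectively \eqref{eq:form2}, with any polynomial in place of $H$.
\end{proposition}

\begin{proof}
For $a=e_1$ and $b=e_2$, take
\begin{equation}\label{eq:ex}
u=e^{x_1+x_2}(\cos x_3,\ \cos x_3,\ \sin x_3)+\tfrac12(e^{2x_2},\ e^{2x_1},\ 0).
\end{equation}
The diagonal entries of $\E u$ all equal $e^{x_1+x_2}\cos x_3$, and
$(\E u)_{13}=(\E u)_{23}=0$. Thus $\E_du=(e_1\odot e_2)\mu$ with
\[
\mu=e^{2x_1}+e^{2x_2}+2e^{x_1+x_2}\cos x_3\ge(e^{x_1}-e^{x_2})^2\ge0 .
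\]
A polynomial $H$ in \eqref{eq:form1} would make $u_3$ a polynomial, which it is not.

For $a=b=e_1$, take $u=(\kappa x_1,\ e^{x_2}\cos x_3,\ e^{x_2}\sin x_3)$ with
$\kappa=\sup_Ke^{x_2}$. Then \eqref{eq:f} holds with $f=e^{x_2}\cos x_3$ and
$\mu=\kappa-f\ge0$. A polynomial $H$ in \eqref{eq:form2} would make $u_3$ a
polynomial in $(x_2,x_3)$ for fixed $x_1$, which it is not.
\end{proof}

The gap is in \cite[Lemma 5.1]{CVG}. There the relations $\partial_k\partial_jf=0$,
for $j\ge3$ and $k\neq j$, are derived from an identity that is non-trivial only for
two distinct indices $i,j\ge3$. No such pair exists when $n=3$. If these relations
are assumed, the original conclusion follows.

\begin{proposition}\label{prop:recover}
In Theorem \ref{thm:main} let $n=3$, and assume that the distribution $f$ in
\eqref{eq:f} satisfies $\partial_p\partial_{w_3}f=0$ for all $p\perp w_3$. In
case 1) one can then take $H=0$. In case 2) one can take $H=\varrho Q$, where
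$\varrho\in\R$ and $Q$ is a homogeneous cubic with
$\E_dQ=M\big((w_2\cdot x)^2-(w_3\cdot x)^2\big)$.
\end{proposition}

\begin{proof}
The assumption gives $\partial_3g_\pm=0$ in Subsection \ref{sec:nonpar}, and
$\partial_2\partial_3h=0$ in Subsection \ref{sec:par}. So each holomorphic function
$\varphi$ chosen there has $\im\varphi'''=0$, and $\varphi'''$ is a real constant.
The affine part of $\re\varphi'$ can be removed from $f$ by a field
$V[\ell]\in\Ker\E_d$. We may therefore take each $\varphi$ to be a real multiple of
$\zeta^3$, and $H$ is then a homogeneous cubic. In case 2), \eqref{eq:EH} gives the
claim. In case 1), $\E_dH$ is $M$ times a linear combination of the two polynomials
$(y_1\pm y_2)^2-y_3^2$. Moving multiples of $(a\cdot x)^3b$ and $(b\cdot x)^3a$ from
$H$ into the first two terms of \eqref{eq:form1} eliminates $y_1^2$ and $y_2^2$.
Adding the rest of $H$ to $Q$ preserves the form of \eqref{eq:Q}.
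\end{proof}

\begin{remark}\label{rmk:waves}
The map \eqref{eq:ex} is not a finite sum of terms $P(x)g(\xi\cdot x)$ with $P$ a
polynomial and $\xi\in\R^3\setminus\{0\}$, as \cite[Lemma 3.7]{AR} would require.
Indeed, such a term is annihilated by a power of $\partial_p$ for every $p\perp\xi$,
and we can choose this $p$ with $p_1+p_2+ip_3\ne0$. But any product of such
derivatives sends $u_3=\im e^{x_1+x_2+ix_3}$ to $\im(k\,e^{x_1+x_2+ix_3})$ with
$k\in\mathbb C\setminus\{0\}$, which does not vanish identically.
\end{remark}

\begin{remark}
Since $H$ is real analytic, two consequences of \cite[Theorem 1.2]{CVG} remain true
for $n=3$. Solutions of \eqref{eq:main} belong to $\BV_{\loc}(K;\R^3)$, and the
singular part of $Du$ comes only from the one-dimensional profiles.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AR} A.~Arroyo-Rabasa, \emph{Complex-ellipticity, dimensional estimates and
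plane wave rigidity in $BV^{\mathbb A}$}, arXiv:2606.12061 (2026).

\bibitem{CFVG} M.~Caroccia, M.~Focardi and N.~Van Goethem, \emph{On the integral
representation of variational functionals on $BD$}, SIAM J. Math. Anal. \textbf{52}
(2020), 4022--4067.

\bibitem{CVG} M.~Caroccia and N.~Van Goethem, \emph{Rigidity and functional
properties of $\BDD(\Omega)$}, arXiv:2505.23348 (2025). All statements and numbers
quoted here refer to the arXiv version of May 2025.

\bibitem{DPR16} G.~De Philippis and F.~Rindler, \emph{On the structure of
$\mathcal A$-free measures and applications}, Ann. of Math. (2) \textbf{184} (2016),
1017--1039.

\bibitem{DPR20} G.~De Philippis and F.~Rindler, \emph{Fine properties of functions
of bounded deformation -- an approach via linear PDEs}, Math. Eng. \textbf{2}
(2020), 386--422.

\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, 2nd ed., Springer, 1990.

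\bibitem{R11} F.~Rindler, \emph{Lower semicontinuity for integral functionals in the
space of functions of bounded deformation via rigidity and Young measures}, Arch.
Ration. Mech. Anal. \textbf{202} (2011), 63--113.

\end{thebibliography}
\end{document}
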